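\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}{\vskip 8pt\noindent}
\newcommand{\oln}[1]{\overline{#1}}
\newcommand{\dee}{\partial}
\newcommand{\dbar}{\oln\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero products with one harmonic symbol]{Berezin Transform and Zero Products of Toeplitz Operators with One Harmonic Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_f$ be the Toeplitz operator with symbol $f$ on the Bergman space of the unit disk $\disk$, and let $B$ be the Berezin transform. Ahern and \v Cu\v ckovi\'c proved that
$$T_fT_g=0\quad\Longrightarrow\quad f=0\ \mbox{ or }\ g=0$$
when both symbols are bounded and harmonic. We prove this when only one of the two bounded symbols is harmonic and the other is merely measurable.

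The proof rests on a continuation theorem, which also gives new information on the range of $B$. If $u,f\in L^p(\disk)$ with $p>2$, $b$ is holomorphic, and
$$B(u)=\oln b\,B(f),$$
then either $\oln f$ is holomorphic or $b$ continues analytically across almost every point of the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

We write $dA=dxdy/\pi$, $|X|=\int_XdA$ and $\T=\partial\disk$. The open disk with center $x$ and radius $\rho$ is $D(x,\rho)$. Functions on $\disk$ are extended by zero to the plane. For $f\in L^\infty(\disk)$, the Toeplitz operator $T_f$ on the Bergman space is multiplication by $f$ followed by the Bergman projection. The Berezin transform of $u\in L^1(\disk)$ is
$$B(u)(y)=\int_\disk u\,|\phi_y'|^2dA,\qquad \phi_y(z)=\frac{z-y}{1-\oln yz}.$$

On the Hardy space a product of two nonzero Toeplitz operators is nonzero \cite{bh}. The zero product problem asks whether the same is true on the Bergman space. The basic positive result is the following.

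\no{\bf Theorem A:} (Ahern and \v Cu\v ckovi\'c \cite{ac1}) {\em If $f$ and $g$ are both bounded and harmonic and $T_fT_g=0$, then $f=0$ or $g=0$.}

\no The link with the Berezin transform is this. Write a bounded harmonic function as $g=a+\oln b$, where $a,b\in H^2\subset L^4(\disk)$ and $b(0)=0$. If $K_w$ is the Bergman kernel, then $T_gK_w=(a+\oln{b(w)})K_w$. So for $f,h\in L^\infty(\disk)$ the equation $T_fT_g=T_h$ gives
\begin{equation}
B(u)=\oln b\,B(f)\tag{1}
\end{equation}
with $u=h-af$. When $f$ is harmonic, $B(f)=f$, and the right side of (1) is a finite sum of products of a holomorphic and an antiholomorphic function. Ahern \cite{a} found the single products of this kind in the range of $B$, and Rao \cite{r} found all the finite sums, using a distributional form of Luecking's finite rank theorem \cite{l}. For a general $f$ the right side of (1) has infinite rank, and these results do not apply.

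For harmonic $g$ and general bounded $f$, the equation $T_fT_g=0$ has been treated under restrictions on the angular Fourier series of one of the symbols. It has only trivial solutions if $f$ is radial \cite{ac2}, if the angular frequencies of $f$ are bounded above \cite{c}, or if $a$ is a polynomial \cite{le}; see also \cite{lry}. Recently Qin, Liu and Huang \cite{qlh} treated products in which one symbol has finitely many angular frequencies. Wang and Zhao \cite{wz} treated any number of factors, all of them harmonic and continuous on $\oln\disk$. Our principal result, Theorem 3 below, requires no condition on frequencies and no regularity:

\no{\em If $f,g\in L^\infty(\disk)$, one of them is harmonic, and $T_fT_g=0$, then $f=0$ or $g=0$.}

\no We make no claim about two symbols of which neither is harmonic.

The proof starts with the complexification used in \cite{ac1,a,r}. For a polynomial $\psi$, and $z$ outside the support of $u$, put
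$$S(u,\psi)(z)=\int\frac{u(\zeta)\psi(\oln\zeta)}{(z-\zeta)^2}\,dA(\zeta).$$
Evaluate (1) at $y$, replace $\oln y$ by an independent variable $1/z$, and compare powers of $y$. With $\beta(z)=\oln{b(1/\oln z)}$ this gives
\begin{equation}
S(u,\psi)(z)=\beta(z)\,S(f,\psi)(z)\quad\mbox{for $|z|>1$ and all polynomials }\psi.\tag{2}
\end{equation}
Thus two linear functionals of $\psi$ are proportional at each point outside the disk. In Section 2 we show that this proportionality continues across the circle into the support of $f$, although $f$ has no smoothness at all. There it becomes a first order differential equation for $f$. Section 3 applies this to the range of $B$, and Section 4 to zero products.

\no{\bf Remark 1:} Several tools in Section 2 come from other subjects. Fast approximation by quotients with few poles is in the spirit of Gonchar \cite{g}. The area estimate in Lemma 1 is the Alexandrov--Bakelman--Pucci argument with sliding paraboloids, and the passage from one scale to the next resembles the growth lemmas of elliptic equations; see \cite{cc} for both. The potential theory that we use is in \cite{ra}.

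\section{Main Theorem}

Let $2<p<\infty$ and $F=(F_1,F_2)\in L^p(\disk,\C^2)$. For vectors in $\C^2$ we write $v\wedge w=v_1w_2-v_2w_1$. Define
$$U_m(z)=\int F(\zeta)\frac{(\oln z-\oln\zeta)^m}{(z-\zeta)^2}\,dA(\zeta),\qquad z\in\C,\quad m\geq1.$$
Since $p>2$, these functions are continuous, and $|U_m|\leq C2^m$ on $\oln\disk$. Let $L(z)\subset\C^2$ be the span of all the $U_m(z)$. The sets
$$E=\{z:\dim L(z)\leq1\},\qquad Z=\{z:U_m(z)=0\mbox{ for all }m\geq2\}$$
are closed. Finally put
$$r(z)=\limsup_{m\to\infty}|U_m(z)|^{1/m},\qquad r^*(z)=\inf_{\ep>0}\ \sup_{D(z,\ep)}r.$$

\no{\bf Theorem 1:} {\em Suppose that $E$ contains $\{|z|>1\}$, and let $z_0\in\T$ satisfy $r^*(z_0)>0$. Then there is an open disk $V$ centered at $z_0$ with the following properties.
\begin{itemize}
\item[a)] $V\subset E$.
\item[b)] $Z\cap V$ has area zero and contains no nondegenerate continuum.
\item[c)] On $V\setminus Z$ the slope $\gamma(z)$ of the line $L(z)$ is a holomorphic map into the Riemann sphere. Where $\gamma\neq\infty$ we have $\dee F_2=\gamma\,\dee F_1$ as distributions.
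\end{itemize}}

\no By b), $Z\cap V$ has topological dimension zero, so it does not disconnect any subdomain of $V$ \cite[Chapter IV]{hw}.

We first record the smoothness of $U_m$. For $|\omega|=1$, apply Cauchy's estimate to the function $(\oln z+\lambda\oln\omega)^m/(z+\lambda\omega)^2$ of $\lambda$ on $|\lambda|=|z|/2$. It shows that the directional derivatives of order $m-1$ of $\oln z^m/z^2$ are at most $2\cdot3^m(m-1)!/|z|$. Hence $U_m\in C^{m-1}$. For $m\geq2$, its Taylor polynomial $T$ at any point $y$, of degree $m-2$ in $z$ and $\oln z$, satisfies
\begin{equation}
|U_m(z)-T(z)|\leq C3^m|z-y|^{m-1},\tag{3}
\end{equation}
where $C$ depends only on $F$. Differentiating the kernels, and using $\oln z/z^2=-\dee(\oln z/z)$, we also get
\begin{equation}
\dbar U_m=mU_{m-1}\quad(m\geq2),\qquad \dbar^2U_1=-\dee F.\tag{4}
\end{equation}

We shall test against the weighted Berezin transforms
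$$B_s(u)(y)=\int_\disk u(z)\,\Phi_{s,y}(z,\oln z)\,dA(z),$$
where $s$ is a positive integer and
$$\Phi_{s,y}(z,w)=(s+1)\big(1-\phi_y(z)\phi_{\oln y}(w)\big)^s\phi_y'(z)\,\phi_{\oln y}'(w).$$
They commute with the automorphisms of $\disk$ and fix bounded holomorphic functions. In this section $H$ always denotes a function holomorphic near $\oln\disk$, and $\|H\|$ is its maximum modulus on $\oln\disk$.

\no{\bf Lemma 1:} {\em For every $\ep>0$ there is $\delta\in(0,1)$ with the following property. Let $W_1,W_2,\ldots$ be continuous maps $\oln\disk\to\C^2$. Suppose that for each $s$ in an infinite set of positive integers there is a holomorphic map $G_s:\disk\to\C^2$ with
\begin{equation}
|G_s|\leq1,\qquad \max_{|z|\leq1/2}|G_s|\geq e^{-\delta s}.\tag{5}
\end{equation}
Suppose also that for each $k$, and all sufficiently large $s$ in this set,
\begin{equation}
|B_s(HG_s\wedge W_k)(y)|\leq e^{-s}\|H\|\quad\mbox{for all $H$ and all }|y|\leq1/2.\tag{6}
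\end{equation}
Then the set of $y\in D(0,1/2)$ at which the vectors $W_k(y)$ span $\C^2$ has measure at most $\ep$.}

\no{\bf Proof.} Let $\eta=\min(\ep/2,1/8)$. The function $v=s^{-1}\log|G_s|$ is subharmonic and nonpositive. By the two constants theorem we can choose $\delta$, depending only on $\eta$, so that (5) implies
$$\max_{|z-\xi|\leq\eta}v(z)\geq-\eta^2/16\quad\mbox{whenever }|\xi|\leq1/2.$$
For $|\xi|\leq1/2-2\eta$ the function $v(z)-|z-\xi|^2/16$ then attains its maximum over $\disk$. Every maximum point $y$ satisfies $|y-\xi|<2\eta$ and $v(y)\geq-\eta^2/8$. Let $\Gamma_s\subset D(0,1/2)$ be the compact set of all these maximum points, as $\xi$ varies.

Near $\Gamma_s$ the function $v$ is smooth, and $\xi=y-8\nabla v(y)$. At a point of $\Gamma_s$ the derivative $I-8D^2v$ of this map is positive semidefinite. Its trace is at most $2$ because $v$ is subharmonic, so its determinant is at most $1$. The area formula gives
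$$|\Gamma_s|\geq(1/2-2\eta)^2\geq|D(0,1/2)|-\ep.$$

Fix $y\in\Gamma_s$ and put $\lambda=(\oln y-\oln\xi)/8$, so that $|\lambda|\leq1/32$. Maximality says that
$$v(z)\leq v(y)+\re\big(\lambda(z-y)\big)+|z-y|^2/16,\qquad z\in\disk.$$
Write $\phi=\phi_y(z)$. Then $z-y=(1-|y|^2)\phi/(1+\oln y\phi)$, whence $|z-y|\leq2|\phi|$ and $|z-y-(1-|y|^2)\phi|\leq|\phi|^2$. Therefore, with $\lambda'=(1-|y|^2)\lambda$,
$$v(z)\leq v(y)+\re(\lambda'\phi)-\tfrac12\log(1-|\phi|^2).$$
So the function $H=e^{-s\lambda'\phi_y}/|G_s(y)|$ satisfies
$$\|H\|\leq e^{s/2},\qquad |HG_s|\leq(1-|\phi_y|^2)^{-s/2}.$$
Moreover $B_s(HG_s)(y)$ is the unit vector $e_s(y)=G_s(y)/|G_s(y)|$. Now (6) gives
$$|e_s(y)\wedge W_k(y)|\leq e^{-s/2}+(s+1)\int_\disk|W_k-W_k(y)|\,(1-|\phi_y|^2)^{s/2}|\phi_y'|^2dA.$$
For fixed $y$ and $k$ the right side tends to $0$ as $s\to\infty$.

The points that lie in infinitely many $\Gamma_s$ form a set of measure at least $|D(0,1/2)|-\ep$. At such a point a subsequence of the $e_s(y)$ converges to a unit vector, and every $W_k(y)$ is a multiple of that vector. This proves the lemma.

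\no{\bf Proof of Theorem 1.} We begin by fixing constants. Let $\tau=10^{-9}$ and $\ep=2^{-11}\tau^2$. Take $\delta$ from Lemma 1, and an integer $N$ with $N\delta\geq\log5$. Choose $c\in(0,1)$ with $r^*(z_0)>2c$. Then choose $\rho_0\leq\min(c,\tau)$ so small that
\begin{equation}
\sigma:=\frac{\log(4/c)}{\log(1/\rho_0)}\leq\frac\delta{10},\qquad(2e)^N\rho_0^{3/4}<1.\tag{7}
\end{equation}
Let $V=D(z_0,\rho_0/2)$ and fix $x\in V$. The constants $C$ below may depend on $F$, on $x$, and on an index $k$ and a radius $\rho$ once these have been fixed. They never depend on the large integers $t$ and $s$.

\no{\em Step 1: polynomials that nearly take their values in $L(z)$.} For $t\geq2$ put
\begin{align*}
Q_t(z)&=\int F(\zeta)\frac{(\oln\zeta-\oln x)^t-(\oln z-\oln x)^t}{(z-\zeta)^2}\,dA(\zeta),\\
P_t(z)&=\sum_{j=0}^{t-1}(j+1)(z-x)^j\int F(\zeta)\frac{(\oln\zeta-\oln x)^t}{(\zeta-x)^{j+2}}\,dA(\zeta),
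\end{align*}
and define $Q_1$ by the same formula. The binomial theorem gives
\begin{equation}
Q_t=\sum_{m=1}^t\binom tm(\oln z-\oln x)^{t-m}(-1)^mU_m,\quad
(-1)^mU_m=\sum_{t=1}^m\binom mt(\oln x-\oln z)^{m-t}Q_t.\tag{8}
\end{equation}
In particular $Q_t(z)\in L(z)$. We claim that
\begin{equation}
|P_t(z)-Q_t(z)|\leq Ct|z-x|^{t-1}\quad\mbox{for }|z-x|\leq3.\tag{9}
\end{equation}
To check this, translate so that $x=0$. Then $Q_t(z)-P_t(z)$ is the integral of $F$ against
$$\frac{(t+1)z^t\oln\zeta^t}{\zeta^{t+1}(\zeta-z)}+z^t\,\frac{(z/\zeta)(\oln\zeta/\zeta)^t-(\oln z/z)^t}{(\zeta-z)^2}.$$
Since $|\oln\zeta/\zeta-\oln z/z|\leq2|\zeta-z|/|\zeta|$, this kernel has modulus at most $(3t+2)|z|^t/(|\zeta||\zeta-z|)$. H\"older's inequality bounds the integral by $Ct|z|^{t-2/p}$, which gives (9).

Next we bound $P_t$ from below. There is $z'\in V$ with $r(z')>2c$, and $|z'-x|<\rho_0\leq c$. The second formula in (8) gives
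$$\limsup_{t\to\infty}|Q_t(z')|^{1/t}\geq r(z')-|z'-x|>c.$$
By (9), $|P_t(z')|\geq c^t$ for infinitely many $t$. From now on $t$ tends to infinity through these values.

Let $M(\rho)=\max_{|z-x|\leq\rho}|P_t|$. We have just seen that $M(\rho_0)\geq c^t$. Also $|Q_t|\leq Ct3^t$ on $D(x,1)$, so $M(1)\leq4^t$ for large $t$. As $\log M$ is a convex function of $\log\rho$, its slope for $\rho\leq\rho_0$ is at most $\sigma t$. Since $\rho_0^\sigma=c/4$ and $\sigma\leq1/4$, we obtain
\begin{equation}
M(\rho)\geq(\rho/\rho')^{\sigma t}M(\rho'),\qquad M(\rho)\geq\rho^{t/4}\qquad(0<\rho\leq\rho'\leq\rho_0).\tag{10}
\end{equation}

In Steps 2 and 3 we assume that $x\in V\cap\disk$ and put $d=1-|x|$. Call a radius $\rho\in(0,d/4]$ {\em good} if
$$|D(x,2\rho)\setminus E|\leq\tfrac12\tau^2\rho^2.$$

\no{\em Step 2: the radius $d/4$ is good.} Fix $k\geq1$. For $\Phi(z,w)$ holomorphic near the closed bidisk, put
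$$\widetilde U(z)=\int\frac{F(\zeta)}{(z-\zeta)^2}\int_{\oln\zeta}^{\oln z}(w-\oln\zeta)^k\Phi(z,w)\,dw\,dA(\zeta).$$
The inner integral is $(\oln z-\oln\zeta)^{k+1}$ times a smooth function. So $\widetilde U\in C^1(\oln\disk)$ and $\dbar\widetilde U=\Phi(z,\oln z)U_k$. That smooth function is holomorphic in $\oln\zeta$, and approximating it by polynomials in $\oln\zeta$ shows that $\widetilde U(z)\in L(z)$.

Since $\T\subset E$, we have $Q_t\wedge\widetilde U=0$ on $\T$. Stokes' theorem and (9) yield
\begin{align*}
\Big|\int_\disk\Phi(z,\oln z)\,P_t\wedge U_k\,dA\Big|&=\Big|\frac1{2\pi i}\int_\T(P_t-Q_t)\wedge\widetilde U\,dz\Big|\\
&\leq Ct\max_{z\in\T,\,|w|\leq1}|z-x|^{t-1}|\Phi(z,w)|.\tag{11}
\end{align*}

Now let $s=Nt$ and
$$G_s(z)=\Big(\frac d{2(1-\oln xz)}\Big)^t\frac{P_t(z)}{M(d/2)}.$$
As $P_t$ has degree less than $t$, we have $|P_t(z)|\leq M(d/2)\max(1,2|z-x|/d)^t$. On $\oln\disk$ we also have $|1-\oln xz|\geq\max(d,|z-x|)$. Hence $|G_s|\leq1$ there. On $D(x,d/2)$ we have $|1-\oln xz|\leq5d/2$, so the supremum of $|G_s|$ on that disk is at least $5^{-t}\geq e^{-\delta s}$. Note that $D(x,d/2)\subset\{|\phi_x|<1/2\}$.

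For $|\phi_x(y)|\leq1/2$ we have $|\Phi_{s,y}|\leq C(s+1)2^s$ on the closed bidisk. Also $|1-\oln xz|=|z-x|$ on $\T$. So (11) and (10) give
$$|B_s(HG_s\wedge U_k)(y)|\leq Ct(s+1)2^s(d/2)^{3t/4}\|H\|.$$
By (7) this is at most $e^{-s}\|H\|$ for large $t$. Thus Lemma 1 applies to $G_s\circ\phi_x^{-1}$ and $U_k\circ\phi_x^{-1}$. Since $|(\phi_x^{-1})'|\leq8d$ on $D(0,1/2)$, it gives
$$|D(x,d/2)\setminus E|\leq64\ep d^2=\tfrac12\tau^2(d/4)^2.$$

\no{\em Step 3: if $\rho$ is good, so is $\rho/4$.} We use the Remez inequality of Brudnyi and Ganzburg \cite{bg}. If $q$ is a polynomial of degree at most $n$ in $z,\oln z$, and a measurable set $A$ fills at least half of a disk $D$, then $\sup_D|q|\leq16^n\sup_A|q|$.

Fix $k\geq1$. This time let $s=\lfloor t/4\rfloor$, $m=k+s$ and $M=M(2\rho)$. Let $|y-x|\leq\rho$, let $D=D(y,\tau\rho)$, and let $T$ be the Taylor polynomial in (3). Since $\rho$ is good, $E$ fills at least half of $D$. On $E\cap D$, for large $t$,
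$$|P_t\wedge U_m|=|(P_t-Q_t)\wedge U_m|\leq Ct(2\rho)^{t-1}2^m\leq(\tau\rho)^mM.$$
The last inequality holds because $M\geq\rho^{t/4}$, $m\leq k+t/4$ and $2^{5/4}\tau^{-1/4}\rho^{1/2}<1$. By (3), the polynomial $P_t\wedge T$ is therefore at most $C3^m(\tau\rho)^{m-1}M$ in modulus on $E\cap D$. Its degree is at most $t+m\leq5s+k+3$, and it agrees with $P_t\wedge U_m$ at $y$. The Remez inequality gives
\begin{equation}
|P_t\wedge U_{k+s}|\leq C(3\cdot16^5\tau\rho)^sM\quad\mbox{on }D(x,\rho).\tag{12}
\end{equation}

For $\xi\in\oln\disk$ put $G_s(\xi)=P_t(x+\rho\xi)/M$ and $W_k(\xi)=U_k(x+\rho\xi)$. Condition (5) follows from (10), since $4^{-\sigma t}\geq e^{-\delta s}$ for large $t$. To prove (6), note that by (4)
$$\dbar^s(HG_s\wedge W_{k+s})=\rho^s\frac{(k+s)!}{k!}\,HG_s\wedge W_k.$$
The kernel $\Phi_{s,y}(\xi,\oln\xi)$ vanishes to order $s$ on $\T$, so we may integrate by parts $s$ times without boundary terms. For $|y|\leq1/2$, $|\xi|\leq1$ and $|w|\leq3/2$ we have $|\Phi_{s,y}(\xi,w)|\leq C(s+1)9^s$. Hence $|\dee_w^s\Phi_{s,y}|\leq C(s+1)\,s!\,18^s$ on the closed bidisk. Together with (12) and $(k+s)!/k!\geq s!$, this gives
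$$|B_s(HG_s\wedge W_k)(y)|\leq C(s+1)(54\cdot16^5\tau)^s\|H\|.$$
As $54\cdot16^5\tau<1/e$, condition (6) holds. Lemma 1 now gives $|D(x,\rho/2)\setminus E|\leq\ep\rho^2$, so $\rho/4$ is good.

By Steps 2 and 3 there are arbitrarily small good radii. Since $E$ is closed, $x\in E$. Points of $V\setminus\disk$ lie in $E$ by hypothesis, so a) is proved.

\no{\em Step 4: proof of b) and c).} Let $x\in V$, $\rho\leq\rho_0$ and $A=Z\cap\oln{D(x,\rho)}$. On $Z$, (8) reduces to $Q_t=-t(\oln z-\oln x)^{t-1}U_1$. So by (9), $|P_t|\leq Ct\rho^{t-1}$ on $A$. If the logarithmic capacity of $A$ were at least $\rho/4$, then (10) and the Bernstein--Walsh inequality would give
$$\rho^{t/4}\leq M(\rho)\leq(2\rho/\capa A)^t\max_A|P_t|\leq Ct\,8^t\rho^{t-1}.$$
This is false for large $t$, so $\capa A<\rho/4$. A compact set $A$ has capacity at least $|A|^{1/2}$, and a continuum has capacity at least a quarter of its diameter. Hence $Z\cap V$ has no point of density and contains no nondegenerate continuum. This is b).

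Near a point of $V\setminus Z$ some $U_k$ with $k\geq2$ does not vanish. It is of class $C^1$, and by (4) and a),
$$U_k\wedge\dbar U_k=kU_k\wedge U_{k-1}=0.$$
So its slope $\gamma$ is holomorphic. Where $\gamma$ is finite, the second component of $U_1$ is $\gamma$ times the first. Applying $\dbar^2$ and using (4), we get $\dee F_2=\gamma\,\dee F_1$. This completes the proof of Theorem 1.

\section{Applications}

To use Theorem 1 we need points at which $r^*>0$. We find them by means of a standard fact about moments.

\no{\bf Lemma 2:} {\em Let $\nu$ be a distribution with compact support in an open set $O\subset\C$, and let $\lambda\in C^\infty(O)$ be nonnegative. Suppose that
$$\limsup_{n\to\infty}|\nu(\varphi\lambda^n)|^{1/n}\leq\theta$$
for every $\varphi$ in a set with dense span in $C^\infty(O)$. Then $\nu=0$ on $\{\lambda>\theta\}$.}

\no{\bf Proof.} The map $\chi\mapsto\nu(\varphi\cdot\chi\circ\lambda)$ is a compactly supported distribution on the real line. Near infinity its Cauchy transform is $\sum_n\nu(\varphi\lambda^n)w^{-n-1}$, and this series converges for $|w|>\theta$. Such a distribution is, up to a constant factor, the jump of its Cauchy transform across the line. So it vanishes on $(\theta,\infty)$. Now let $\varphi$ vary. QED.

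\no{\bf Lemma 3:} {\em Let $F=(f,u)\in L^p(\disk,\C^2)$ with $p>2$, and suppose that $\oln f$ is not holomorphic in $\disk$. Let $f_m$ be the first component of $U_m$. Then $\limsup_m|f_m(z)|^{1/m}>0$ for almost every $z\in\T$.}

\no{\bf Proof.} For $|z|\geq1$ and $m\geq2$ put
$$w_m(z)=\int f(\zeta)\frac{(1/z-\oln\zeta)^m}{(z-\zeta)^2}\,dA(\zeta).$$
Here $|1/z-\oln\zeta|\leq\min(2,|z-\zeta|)$. So $w_m$ is holomorphic for $|z|>1$, continuous up to $\T$, and bounded by $C2^m$. On $\T$ it equals $f_m$.

Suppose that $|f_m|^{1/m}\to0$ on a subset of $\T$ of positive length. Since $\log|w_m|$ is at most the Poisson integral of its boundary values, Fatou's lemma gives $\max_{|z|=2}|w_m|^{1/m}\to0$. For fixed $j,l\geq0$, expand $\oln\zeta^l=(1/z-(1/z-\oln\zeta))^l$. The residue theorem gives
$$\int f\,\dee\big[\zeta^j\oln\zeta^l(1-|\zeta|^2)^m\big]dA=\sum_{n=0}^l\binom ln\frac{(-1)^n}{2\pi i}\int_{|z|=2}z^{j+m+n-l}w_{m+n}(z)\,dz.$$
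So Lemma 2 applies on $O=\C$ to $\nu=\dee f$ and $\lambda=(1-|\zeta|^2)^2$, with $\theta=0$. It gives $\dee f=0$ in $\disk$, contrary to the hypothesis. QED.

\no{\bf Theorem 2:} {\em Let $u,f\in L^p(\disk)$ with $p>2$, let $b$ be holomorphic in $\disk$, and suppose that $B(u)=\oln b\,B(f)$. Then either $\oln f$ is holomorphic, or $b$ continues analytically across an open subset of $\T$ of full length.}

\no{\bf Proof.} Take $F=(f,u)$. By (2), for $|z|>1$ the space $L(z)$ lies in the line of slope $\beta(z)$. Suppose $\oln f$ is not holomorphic. By Lemma 3, at almost every $z_0\in\T$ we have $r(z_0)>0$ and $f_k(z_0)\neq0$ for some $k\geq2$. By Theorem 1 the slope $\gamma$ is finite and holomorphic near $z_0$, and it equals $\beta$ outside $\oln\disk$. So $\oln{\gamma(1/\oln z)}$ continues $b$ to a neighborhood of $z_0$. QED.

\no This gives a theorem of Brown--Halmos type in which $f$ and $h$ are arbitrary.

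\no{\bf Corollary 1.} {\em Let $g=a+\oln b$ be bounded and harmonic, and suppose that the singular points of $b$ on $\T$ form a set of positive length. For $f,h\in L^\infty(\disk)$, we have $T_fT_g=T_h$ if and only if $\oln f$ is holomorphic and $h=fg$.}

\no{\bf Proof.} If $\oln f$ is holomorphic, then $T_fT_g=T_{fg}$, and a Toeplitz operator determines its symbol. If $T_fT_g=T_h$, then $\oln f$ is holomorphic by (1) and Theorem 2. QED.

\no{\bf Remark 2:} Some hypothesis on $b$ is needed here; compare \cite{ac2}. Let $\varphi$ be bounded on $[0,1]$ and zero near $0$, and put
$$f(z)=\varphi(|z|^2),\qquad h(z)=\oln z\Big(\frac{\varphi(|z|^2)}{|z|^2}-\int_{|z|^2}^1\frac{\varphi(v)}{v^2}\,dv\Big).$$
Then $h$ is bounded, and a computation on monomials shows that $T_fT_{\oln z}=T_h$.

\section{The case of a zero product}

\noindent{\bf Theorem 3:} {\bf Let $f,g\in L^\infty(\disk)$, and suppose that one of them is harmonic. If $T_fT_g=0$, then $f=0$ or $g=0$ almost everywhere.}

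\no{\bf Proof.} By taking adjoints we may assume that the harmonic symbol is $g=a+\oln b$, with $b(0)=0$. Suppose that $f\neq0$ and $g\neq0$. Then $\oln f$ is not holomorphic. Otherwise $T_{fg}=0$, and the product of two nonzero real analytic functions would vanish.

Put $u=-af$ and $F=(f,u)\in L^4(\disk,\C^2)$, so that (2) holds. Let $X$ be the essential support of $f$, and let $\Omega$ be the unbounded component of $\C\setminus X$. By the Stone--Weierstrass theorem some $S(f,\psi)$ is not identically zero near infinity. So (2) continues $\beta$ meromorphically to $\Omega$, and then (2) holds throughout $\Omega$ for every $\psi$. In particular $\Omega\subset E$. Since $\beta(\infty)=0$ and $g\neq0$,
\begin{equation}
\mbox{$a$ and $-\beta$ are not one and the same constant.}\tag{13}
\end{equation}

Let $R=\max_X|z|$. We want a point
\begin{equation}
z_0\in X\quad\mbox{with}\quad|z_0|=R\quad\mbox{and}\quad r^*(z_0)>0.\tag{14}
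\end{equation}
If $\T\subset X$, Lemma 3 provides one. The next lemma covers the remaining case.

\no{\bf Lemma 4:} {\em If $\T\not\subset X$, then $r^*(z_0)>0$ at every $z_0\in\partial\Omega$.}

\no{\bf Proof.} Now $\Omega$ meets $\disk$. The set $\partial\Omega\cap\disk$ is infinite, since otherwise $\Omega$ would contain all but finitely many points of $\disk$. Take a point of $\Omega$ very near a point of $\partial\Omega\cap\disk$ other than $z_0$. Join it by a segment to a nearest point $z_1$ of $X$. The disk $\Delta=D(o,\varrho)$ having this segment as a diameter satisfies
$$\Delta\subset\Omega,\qquad\oln\Delta\subset\disk,\qquad\oln\Delta\cap X=\{z_1\},\qquad z_1\neq z_0.$$
Put
$$\psi_t(w)=\Big(\frac\varrho{w-\oln o}\Big)^t,\qquad J_t(z)=(J_{t,1},J_{t,2})(z)=\int\frac{F(\zeta)\psi_t(\oln\zeta)}{z-\zeta}\,dA(\zeta).$$
On $X$ we have $|\psi_t(\oln\zeta)|\leq1$. Call a quantity {\em small} if it is $O(\theta^t)$ for some $\theta<1$ as $t\to\infty$. Suppose that $r^*(z_0)=0$. We shall show that $J_t$ is small away from $z_1$, and then use a differential equation to bring the estimate close to $z_1$.

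Choose a closed disk $D_0$ centered at $z_0$ which misses $\oln\Delta$ and also misses some path in $\Omega$ from $o$ to infinity. For $z\in\Omega$ and a polynomial $\psi$, Taylor's formula reads
$$S(F,\psi)(z)=\psi(\oln z)S(F,1)(z)+\sum_{m\geq1}\frac{(-1)^m\psi^{(m)}(\oln z)}{m!}U_m(z).$$
For all $z$ in a nonempty open set $O\subset\Omega\cap D_0$, the number $r(z)$ is less than the distance from $z$ to $\partial D_0$. For these $z$, Cauchy's estimates give
$$|S(F,\psi)(z)|\leq C_z\max_{\zeta\in D_0}|\psi(\oln\zeta)|.$$
By Runge's theorem, $\psi_t(\oln\zeta)$ is a uniform limit on $X\cup D_0$ of polynomials in $\oln\zeta$. So both this inequality and (2) hold for $\psi_t$. Hence $J_t'$ is small at each point of $O$, with one and the same $\theta$, and
\begin{equation}
J_{t,2}'=\beta J_{t,1}'\quad\mbox{in }\Omega.\tag{15}
\end{equation}
By Baire's theorem, $J_t'$ is uniformly small on some disk in $O$.

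Let $D_1\subset\disk$ be a closed disk centered at $z_1$ which misses $o$ and $D_0$. The contribution of $X\setminus D_1$ to $J_t$ is uniformly small in the whole plane. The contribution of $D_1$ is uniformly bounded, holomorphic off $D_1$, and zero at infinity. Its derivative is uniformly small on a disk. By the two constants theorem that derivative, and hence the contribution itself, is uniformly small outside any neighborhood of $D_1$. So there is $\theta<1$ such that $|J_t|\leq C\theta^t$ both near $o$ and on a circle in $\disk$ surrounding $\oln\Delta\cup D_1$. Fix this $\theta$.

The function
$$\kappa_t(z)=a(z)J_{t,1}(z)+J_{t,2}(z)=\int\frac{a(z)-a(\zeta)}{z-\zeta}f(\zeta)\psi_t(\oln\zeta)\,dA(\zeta)$$
is holomorphic in all of $\disk$. Cauchy's formula on that circle gives $|\kappa_t'|\leq C\theta^t$ on $\Delta$. By (15),
\begin{equation}
(a+\beta)J_{t,1}'+a'J_{t,1}=\kappa_t'\quad\mbox{in }\Delta.\tag{16}
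\end{equation}
The coefficients of this equation do not depend on $t$. We claim that, for some $\varrho'\in(\theta\varrho,\varrho)$,
\begin{equation}
|J_{t,1}(z)|\leq C\theta^t\quad\mbox{for }|z-o|=\varrho'.\tag{17}
\end{equation}
If $a+\beta\not\equiv0$ in $\Delta$, choose the circle to avoid the zeros and poles of $a+\beta$. Start at a point near $o$ and solve (16) along a fixed path, also avoiding them, which goes to the circle and then around it. This gives (17). If $a+\beta\equiv0$ in $\Delta$, then $a'\not\equiv0$ by (13). In that case $J_{t,1}=\kappa_t'/a'$, and we choose the circle to avoid the zeros of $a'$.

The Taylor coefficient of order $j$ of $J_{t,1}$ at $o$ is $-\int f\psi_t(\oln\zeta)(\zeta-o)^{-j-1}dA$. By (17) its modulus is at most $C\theta^t(\varrho')^{-j}$. Put $\lambda=\varrho^2/|\zeta-o|^2$. Taking $t=n+l$ and $j+1=n+k$, with $k,l\geq0$ fixed, we get
$$\Big|\int f\,\lambda^n(\zeta-o)^{-k}(\oln\zeta-\oln o)^{-l}dA\Big|\leq C_{k,l}(\theta\varrho/\varrho')^n.$$
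By Lemma 2, applied on $\C\setminus\{o\}$, $f$ vanishes where $\lambda>\theta\varrho/\varrho'$. This set is a neighborhood of $z_1$, which contradicts $z_1\in X$. The lemma is proved.

\no We return to Theorem 3. Take $z_0$ as in (14). Since $\{|z|>R\}\subset\Omega\subset E$, Theorem 1 applies after a dilation by $R$. It gives a disk $V$ centered at $z_0$, which we take inside $\disk$ if $R<1$. The slope $\gamma$ agrees with $\beta$ where $|z|>R$. So $\gamma$ is a meromorphic function on the connected set $V\setminus Z$. Off its poles we have $\dee u=\gamma\,\dee f$, which means that
\begin{equation}
G:=\gamma f-u\quad\mbox{satisfies}\quad\dee G=\gamma'f.\tag{18}
\end{equation}

Let $W=(V\cap\disk)\setminus Z$. This is a connected open set of full measure in $V\cap\disk$. Since $z_0\in X$, the function $f$ is nonzero on a subset of $W$ of positive measure. In $W$ we have $G=qf$, where $q=a+\gamma$.

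If $q\equiv0$, then (18) gives $\gamma'f=0$ in $W$. So $\gamma$ is constant, and then $a$ and $-\beta$ are the same constant, contrary to (13). Therefore $q\not\equiv0$. Remove the zeros and poles of $q$ from $W$, which remains connected and of full measure. Then
$$\dee G=(\gamma'/q)\,G\quad\mbox{in }W.$$
Locally $G$ is thus a zero-free holomorphic function times an antiholomorphic function. In particular it is real analytic in $W$. It is enough to show that $G$ vanishes on a nonempty open subset of $W$, for then $f=0$ in $W$, which is a contradiction.

If $R<1$, then $G=0$ on $W\cap\{|z|>R\}$ and we are done.

Let $R=1$. By b) of Theorem 1 there is a closed arc $I\subset(\T\cap V)\setminus Z$ near which $\gamma$ is holomorphic. Near $I$, equation (18) holds across the circle and its right side is bounded. So $G$ is continuous there. As $G=0$ outside $\oln\disk$, it vanishes on $I$.

Since $a\in H^2$, the function $q$ has finite nontangential limits almost everywhere on $I$. By the Luzin--Privalov uniqueness theorem they are nonzero almost everywhere. A union of truncated cones over a suitable closed subset of $I$ therefore gives a Lipschitz domain $W_0\subset W$ on which $\gamma'/q$ is bounded, and whose boundary meets $I$ in a set of positive length. By convolution with $1/\oln z$ we find a continuous function $\omega$ on $\C$ with $\dee\omega=\gamma'/q$ in $W_0$. Then $e^{-\omega}G$ is antiholomorphic in $W_0$ and tends to zero on $\partial W_0\cap I$. By the same uniqueness theorem, $G=0$ in $W_0$. This completes the proof of Theorem 3.

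\end{document}
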